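\documentclass{amsart}
\usepackage[scale=0.75,centering]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}
\title{Zamolodchikov periodicity beyond cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that a periodic Y-system need not arise from a cluster algebra, even if it has Zamolodchikov's form and is attached to a connected region of the square lattice. We construct three infinite families and one exceptional example. They violate the symplectic relation and preserve no nonzero log-canonical Poisson bracket. The exceptional system has period $18$, satisfies no dilogarithm identity with positive weights, and yields a closure theorem for chords of a conic.
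\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $G$ and $H$ be square matrices with non-negative integer entries, indexed by a finite set $I$, such that $G_{vw}H_{vw}=0$ for all $v,w$. The \emph{Y-system} associated with $(G,H)$ is the family of relations
\begin{align}\label{eq:Y}
Y_v(u+1)Y_v(u-1)=\prod_{w\in I}\frac{\bigl(1+Y_w(u)\bigr)^{G_{vw}}}{\bigl(1+Y_w(u)^{-1}\bigr)^{H_{vw}}}\qquad (v\in I,\ u\in\ZZ).
\end{align}
It is \emph{periodic with period $\Omega$} if every positive real solution satisfies $Y_v(u+\Omega)=Y_v(u)$. This is then an identity between rational functions of the initial values.

Such systems come from the thermodynamic Bethe ansatz. Their periodicity was conjectured for Dynkin diagrams by Zamolodchikov~\cite{Zam}, and for pairs of Dynkin diagrams by Ravanini, Tateo, and Valleriani~\cite{RTV}. Fomin and Zelevinsky~\cite{FZ} and Keller~\cite{Kel} proved these conjectures by methods of cluster theory.

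Classification results have stayed inside that theory. Mizuno~\cite{Miz1} showed that a Y-system is produced by a mutation loop exactly when its exponents form a \emph{T-datum}, the essential condition being a \emph{symplectic relation}. For \eqref{eq:Y}, this relation forces $GH=HG$. The classifications of periodic systems by Galashin and Pylyavskyy~\cite{GP}, Chin~\cite{Chin}, and Mizuno~\cite{Miz2} all assume it. One may ask whether the assumption is redundant for connected systems, so that cluster algebras account for all periodic Y-systems. We show that it is not.

\paragraph*{\textbf{Main result}}
A graph whose edges are colored red and blue gives a pair $(G,H)$, consisting of its red and blue adjacency matrices. We regard a finite subset of $\ZZ^2$ as such a graph, with horizontal neighbors joined in red and vertical neighbors in blue. Rectangles give the Y-systems of type $A_n\otimes A_m$.

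\begin{definition}
We define the following two-colored graphs:
\begin{itemize}
\item the \emph{staircase} $S_n=\{(i,j)\mid i,j\geq1,\ i+j\leq n+1\}$;
\item the \emph{pyramid} $P_m=\{(i,j)\mid j\geq1,\ j\leq i\leq m+1-j\}$;
\item the \emph{forked staircase} $S_n^*$, obtained from $S_n$ by replacing the first column with two disjoint copies of it, each joined to the second column as before;
\item the \emph{L-tetromino} $\Lambda=\{(1,1),(2,1),(3,1),(1,2)\}$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:main}
The Y-systems associated with the following connected graphs are periodic with the indicated periods:
\[
\begin{array}{c|cccc}
\text{graph} & S_n\ (n\geq2) & P_m\ (m\geq3) & S_n^*\ (n\geq2) & \Lambda\\ \hline
\Omega & 4(n+2) & 4(m+3) & 8(n+1) & 18
\end{array}
\]
None of them is the Y-system of a T-datum, and none preserves a nonzero log-canonical Poisson bracket. For odd $m$, the system of $P_m$ keeps this period when the right-hand side of the relation at the top vertex is multiplied by any constant $\kappa>0$.
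\end{theorem}

We do not claim that all these periods are minimal. The smallest example is $S_2$, a path with one red edge and one blue edge.

\paragraph*{\textbf{Reflections}}
The infinite families are obtained by cutting a periodic system along a mirror. We use a symmetry that exchanges the two colors and inverts the variables. The variables on the mirror can then be set to $1$, and under a balancing condition they drop out of the remaining relations. This operation keeps the periodicity but can destroy the symplectic relation.

\paragraph*{\textbf{The exceptional system}}
The system of $\Lambda$ is not obtained by cutting a T-datum along a mirror (Proposition~\ref{prop:nothalf}). We prove its periodicity by writing down the general solution, which has two further consequences.

Let $L$ be the Rogers dilogarithm. For a periodic T-datum, there are weights $d_v>0$ such that
\begin{align}\label{eq:dilog}
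\sum_{u=0}^{\Omega-1}\sum_{v\in I}d_v\,L\Bigl(\frac{Y_v(u)}{1+Y_v(u)}\Bigr)
\end{align}
is the same for all positive solutions (\cite[Section 6]{Nak}; see \cite[Section 5.3]{Miz1}). This identity links periodic Y-systems to torsion in Bloch groups and to Nahm's conjecture. It does not follow from periodicity alone.

\begin{theorem}\label{thm:dilog}
For the Y-system of $\Lambda$, there are no nonzero real numbers $d_v$ $(v\in\Lambda)$ for which \eqref{eq:dilog} is independent of the positive solution.
\end{theorem}

\begin{theorem}\label{thm:conic}
Let $z_0,\dots,z_6$ be generic points on a smooth complex conic. For $n\geq0$, define the point $z_{n+7}$ of the conic by requiring that the chords
\[
z_nz_{n+7},\qquad z_{n+1}z_{n+5},\qquad z_{n+2}z_{n+6}
\]
be concurrent. Then there is an automorphism $M$ of the conic such that $z_{n+9}=M(z_n)$ for all $n\geq0$.
\end{theorem}

\paragraph*{\textbf{Related work and remaining problems}}
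Folding a Y-system by a color-preserving symmetry is a standard device~\cite{RTV,Kel}, and our reflections are a variant of it. Periodic recurrences outside cluster theory are known in other forms. The closest example is the cube recurrence in a triangle~\cite{HS,Gal}, whose right-hand side has three terms. To our knowledge, the systems above are the first connected examples of the form \eqref{eq:Y} with $G$ and $H$ symmetric.

We do not obtain a classification, either of periodic systems \eqref{eq:Y} or of finite type T-data. Theorem~\ref{thm:main} shows that the first of these problems has infinitely many solutions beyond the commuting pairs of Cartan matrices. We do not know whether $\Lambda$ belongs to an infinite family.

\section{Y-systems and the symplectic relation}
\subsection{Admissible bigraphs}
An \emph{admissible $ADE$ bigraph} is a finite simple bipartite graph with red and blue edges such that $GH=HG$ and every red component and every blue component is an $ADE$ Dynkin diagram. They were classified by Stembridge~\cite{Ste}. We use the following result, which is due to Keller~\cite{Kel} for tensor products.

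\begin{theorem}[{\cite[main theorem]{GP}}]\label{thm:GP}
Suppose that all red components of an admissible $ADE$ bigraph have Coxeter number $h$ and all blue components have Coxeter number $h'$. Then its Y-system is periodic with period $2(h+h')$.
\end{theorem}

Recall that $A_n$ has Coxeter number $n+1$ and $D_{k+1}$ has Coxeter number $2k$.

\subsection{Non-commuting pairs}
Put $A_+=(1+z^2)\mathbf{1}-zH$ and $A_-=(1+z^2)\mathbf{1}-zG$, and write $A^\dagger=A(z^{-1})^{\mathsf T}$. We call $(G,H)$ \emph{symplectic} if
\[
A_+DA_-^\dagger=A_-DA_+^\dagger
\]
for some positive diagonal matrix $D$. This holds whenever \eqref{eq:Y} is the Y-system of a T-datum, or equivalently of a complete mutation loop \cite[Section 3]{Miz1}.

Let $K$ be the field of rational functions over $\CC$ in the variables $Y_v(0),Y_v(1)$ $(v\in I)$. The shift $u\mapsto u+1$ is an automorphism of $K$. A Poisson bracket on $K$ is \emph{log-canonical} if the brackets between the logarithms of these variables are constants. We say that the Y-system \emph{preserves} the bracket if the shift does. Part (2) below is a version of the compatibility computation in~\cite{GSV}.

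\begin{proposition}\label{prop:commute}
\leavevmode
\begin{enumerate}
\item If $(G,H)$ is symplectic, then $GH=HG$.
\item Suppose that $(G,H)$ comes from a connected two-colored graph and that $GH\neq HG$. Then every log-canonical Poisson bracket preserved by the Y-system is zero.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) We have
\[
A_+DA_-^\dagger-A_-DA_+^\dagger=(z+z^{-1})\bigl((G-H)D-D(G-H)^{\mathsf T}\bigr)+HDG^{\mathsf T}-GDH^{\mathsf T}.
\]
If this vanishes, then $(G-H)D$ is symmetric, and so are its positive and negative parts $GD$ and $HD$. The constant term then gives $(HG-GH)D=0$.

(2) Define constant matrices $P$ and $Q$ by
\[
P_{vw}=\{\log Y_v(u),\log Y_w(u)\},\qquad Q_{vw}=\{\log Y_v(u),\log Y_w(u+1)\}.
\]
They do not depend on $u$ by assumption. The elements $p_w=Y_w(1)/(1+Y_w(1))$ are algebraically independent, and \eqref{eq:Y} gives
\[
d\log Y(2)=-d\log Y(0)+M\,d\log Y(1),\qquad M=H+(G-H)\diag(p_w).
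\]
Taking brackets with $\log Y(1)$, we get $Q=Q^{\mathsf T}+PM^{\mathsf T}$. No column of $G-H$ is zero, so the coefficients of the $p_w$ show that $P=0$. Hence $Q=Q^{\mathsf T}$.

The vanishing of the brackets among the $\log Y_v(2)$ now reads $MQ=QM^{\mathsf T}$. The coefficient of $p_w$ shows that the $w$-th column of $Q$ is a scalar $\delta_w$ times that of $G-H$. Both matrices are symmetric and the graph is connected, so $\delta_w=\delta$ is independent of $w$. The constant term is $\delta(HG-GH)=0$. Thus $Q=0$.
\end{proof}

Each graph in Theorem~\ref{thm:main} has a vertex $v$ with no blue neighbor, but with a red neighbor that has a blue neighbor. We can take $v=(n,1)$ in $S_n$ and $S_n^*$, $v=(1,1)$ in $P_m$, and $v=(2,1)$ in $\Lambda$. The $v$-th row of $HG$ is zero and that of $GH$ is not. Proposition~\ref{prop:commute} therefore proves the negative assertions in Theorem~\ref{thm:main}. It remains to prove the periodicities.

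\section{Periodic Y-systems from reflections}
\subsection{Halves}
\begin{definition}\label{def:half}
Let $(G,H)$ be any pair as in \eqref{eq:Y}. Let $\theta$ be an involution of $I$ with $G_{\theta v,\theta w}=H_{vw}$ for all $v,w$. We call its fixed point set $F$ the \emph{mirror}. Suppose that $I=J\sqcup F\sqcup\theta J$ and that
\begin{itemize}
\item[(H1)] $G_{vw}=H_{vw}=0$ for $v\in J$ and $w\in\theta J$,
\item[(H2)] $\sum_{w\in F}G_{vw}=\sum_{w\in F}H_{vw}$ for $v\in J$.
\end{itemize}
Then the pair of principal submatrices indexed by $J$ is called a \emph{half} of $(G,H)$.
\end{definition}

\begin{lemma}\label{lem:half}
Every positive solution of the Y-system of a half extends to a positive solution of the Y-system of $(G,H)$. In particular, a period of the latter system is a period of the former.
\end{lemma}
\begin{proof}
Put $Y_w(u)=1$ for $w\in F$ and $Y_{\theta v}(u)=Y_v(u)^{-1}$ for $v\in J$. Let $R_v$ be the right-hand side of \eqref{eq:Y} for the whole set $I$. For $v\in J$, the vertices in $\theta J$ contribute nothing to $R_v$ by (H1). Those in $F$ contribute $\prod_{w\in F}2^{G_{vw}-H_{vw}}=1$ by (H2). Thus the relation at $v$ holds.

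For any $v\in I$, substituting $\theta w$ for $w$ in the product gives
\[
R_{\theta v}=\prod_{w\in I}\frac{(1+Y_w(u)^{-1})^{H_{vw}}}{(1+Y_w(u))^{G_{vw}}}=R_v^{-1}.
\]
This proves the relations on $\theta J$. For $v\in F$ it gives $R_v=1$, since $R_v>0$.
\end{proof}

\subsection{Staircases and even pyramids}
The square $[1,n+1]^2$ is an admissible $ADE$ bigraph with $h=h'=n+2$. Let $\theta(i,j)=(n+2-j,n+2-i)$. The mirror is the antidiagonal $i+j=n+2$, and $J=S_n$ satisfies (H1). A vertex of $J$ adjacent to the mirror has $i+j=n+1$. Its neighbors on the mirror are $(i+1,j)$ and $(i,j+1)$, one of each color, so (H2) holds. By Theorem~\ref{thm:GP} and Lemma~\ref{lem:half}, the Y-system of $S_n$ has period $4(n+2)$.

Let $m$ be even. On $S_{m+1}$, take $\theta(i,j)=(j,i)$ and $J=\{(i,j)\in S_{m+1}\mid i>j\}$. Then $J$ is a translate of $P_m$ and satisfies (H1). Its vertices adjacent to the mirror are the $(j+1,j)$ with $2j+1\leq m+2$. Since $m$ is even, we also have $2j+2\leq m+2$. Hence the red neighbor $(j,j)$ and the blue neighbor $(j+1,j+1)$ both lie in $S_{m+1}$, and (H2) holds. Thus the Y-system of $P_m$ has period $4(m+3)$.

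\subsection{Odd pyramids}
Let $m=2k-3$ with $k\geq3$. Remove the origin from the square $[1-k,k-1]^2$ and identify $p$ with $-p$. Add two vertices $o,o'$, each joined to $(1,0)$ in red and to $(0,1)$ in blue. This is Stembridge's bigraph $(A^{k-1}D)_k$. We check that it is admissible.

The graph is simple, and it is bipartite by the parity of $i+j$, with $o,o'$ even. In each color it has $k-1$ components of type $A_{2k-1}$ and one of type $D_{k+1}$, so $h=h'=2k$. To a function $f$ on the vertices, attach the even function on the square whose value is $f(p)$ at $p\neq0$ and $f(o)+f(o')$ at the origin. This map intertwines $G,H$ with the commuting adjacency matrices of the square. Hence $(GH-HG)f$ vanishes away from $o,o'$ and has opposite values at these two vertices. The two values are also equal, because $o$ and $o'$ have the same neighbors. Thus $GH=HG$.

Let $\theta$ fix $o,o'$ and send $(i,j)$ to $(j,i)$. The mirror consists of $o,o'$ and the two diagonals. The set $J=\{(i,j)\mid |i|<j\leq k-1\}$ is a copy of $P_m$ with top vertex $(0,1)$, and it satisfies (H1). The top vertex has two red neighbors $(\pm1,1)$ and two blue neighbors $o,o'$ on the mirror. Every other vertex of $J$ adjacent to the mirror has one such neighbor of each color. Thus (H2) holds, and the Y-system of $P_m$ has period $8k=4(m+3)$.

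We now insert the constant $\kappa$. Suppose first that $0<\kappa\leq1$, and choose $c>0$ with $\kappa=4/((1+c)(1+c^{-1}))$. Extend a solution of the modified system as in Lemma~\ref{lem:half}, except that
\[
Y_o(u)=Y_{o'}(u)^{-1}=\begin{cases}c&\text{if $u\equiv0,1\pmod4$},\\ c^{-1}&\text{if $u\equiv2,3\pmod4$}.\end{cases}
\]
Both sides of the relations at $o$ and $o'$ equal $1$. These two variables occur in only two other relations, those at $(0,1)$ and $(1,0)$. There the mirror now contributes $\kappa$ and $\kappa^{-1}$, respectively. So the extension solves the Y-system of the bigraph and has period $8k$. This periodicity is an identity of rational functions in $\kappa$ and the initial values, so it holds for all $\kappa>0$.

\subsection{Forked staircases}
Let $k=n+1$. In the square $[1,k]^2$, replace every point $p$ with exactly one coordinate equal to $k$ by two copies $p^+,p^-$. Join any two lifts of adjacent points in the original color, unless they carry opposite signs. This is Stembridge's bigraph $(AD^{k-1})_k$. In each color it has $k-1$ components of type $D_{k+1}$ and one of type $A_{2k-1}$, so $h=h'=2k$.

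To see that $GH=HG$, we count red-blue and blue-red paths of length two. Their endpoints lie over opposite corners of a unit square. Between $(k-1,k-1)$ and $(k,k)$ there are two paths of each kind. Between any other such pair there is one of each kind. Thus the bigraph is admissible.

Let $\theta$ interchange the coordinates and keep the signs. The mirror is the diagonal, and the set $J$ of vertices with $i>j$ satisfies (H1). The map $(i,j)\mapsto(k+1-i,j)$ identifies $J$ with $S_n^*$. Each vertex over $(j+1,j)$ has the red neighbor $(j,j)$ and the blue neighbor $(j+1,j+1)$ on the mirror. No other vertex of $J$ is adjacent to the mirror. Thus (H2) holds, and the Y-system of $S_n^*$ has period $8(n+1)$.

\section{The exceptional Y-system}
\subsection{The general solution}
Number the vertices $(3,1),(2,1),(1,1),(1,2)$ of $\Lambda$ by $1,2,3,4$. The red edges are $12$ and $23$, and the blue edge is $34$.

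\begin{proposition}\label{prop:nothalf}
The pair associated with $\Lambda$ is not a half of any symplectic pair.
\end{proposition}
\begin{proof}
Suppose that it is a half of a symplectic pair $(G,H)$ with mirror $F$. Then $GH=HG$. For $w,w'\in F$ we have $G_{ww'}=H_{ww'}$, so both are zero. Together with (H1), this gives $0=(GH-HG)_{1w}=H_{2w}$ for $w\in F$. Hence the second row of $H$ is zero, and $(HG)_{24}=0$. But $(GH)_{24}\geq G_{23}H_{34}=1$.
\end{proof}

Write $Y_1=a$, $Y_2=x$, $Y_3=y$, and $Y_4=b^{-1}$. The Y-system becomes
\begin{equation}\label{eq:L}
\begin{aligned}
a(u+1)a(u-1)&=1+x(u),& x(u+1)x(u-1)&=(1+a(u))(1+y(u)),\\
y(u+1)y(u-1)&=\frac{1+x(u)}{1+b(u)},& b(u+1)b(u-1)&=1+y(u)^{-1}.
\end{aligned}
\end{equation}
It consists of two independent copies of one system, exchanged by the shift. We consider the copy in which $a(u),y(u)$ are defined for even $u$ and $x(u),b(u)$ for odd $u$. We abbreviate the initial values $a(0),y(0),x(1),b(1)$ to $a,y,x,b$, and put
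\begin{align*}
\alpha&=1+a,&\beta&=1+b,&\xi&=1+x,&\eta&=1+y,\\
f_1&=1+a+x,&f_2&=\xi+y,&f_3&=1+\beta y,&f_4&=x+b\xi,\\
f_5&=f_1+\alpha y,&f_6&=f_1+\alpha\beta y,\\
g_1&=\xi+\beta y,&g_2&=ax+b\alpha\xi,&g_3&=f_6+b\xi,&g_4&=\xi f_1+\alpha y,\\
g_5&=f_1+\alpha\beta\xi y,&g_6&=f_5+aby,&g_7&=x+bf_1.
\end{align*}

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccc|ccc}
&\multicolumn{3}{c|}{a(u)}&\multicolumn{3}{c}{y(u)}\\
u&p&q&r&p&q&r\\ \hline
0&a&1&\alpha&y&1&\eta\\
2&\xi&a&f_1&\xi&\beta y&g_1\\
4&f_6&\beta xy&f_1f_3&b\xi f_6&\beta axf_2&g_1g_2\\
6&yf_4&f_2&\xi f_3&af_4f_6&\alpha\beta\xi bf_2&g_2g_3\\
8&f_5&\alpha by&f_6&\xi f_4f_5&\alpha f_2f_6&g_3g_4\\
10&b\xi&x&f_4&\xi f_5f_6&\alpha xyf_1f_4&g_4g_5\\
12&f_6&bf_1&\beta f_5&ayf_4f_6&f_1f_3f_5&g_5g_6\\
14&f_4&f_3&\beta f_2&f_4f_5&abf_1f_3&g_6g_7\\
16&f_5&ax&\alpha f_2&bf_5&xf_3&\eta g_7\\ \hline\hline
&\multicolumn{3}{c|}{x(u)}&\multicolumn{3}{c}{b(u)}\\
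u&p&q&r&p&q&r\\ \hline
1&x&1&\xi&b&1&\beta\\
3&f_1g_1&\beta axy&\xi f_6&g_1&b\xi&\beta f_2\\
5&f_3g_2&\beta xf_2&f_4f_6&g_2&f_6&\alpha\beta f_2\\
7&xg_3&\alpha bf_2&f_4f_5&g_3&af_4&\alpha\beta f_2\\
9&g_4&\alpha xy&\xi f_5&ag_4&\xi f_5&\alpha f_1f_2\\
11&g_5&xf_1&\xi f_6&g_5&af_6&\alpha f_1f_3\\
13&\beta xg_6&bf_1f_3&f_4f_6&g_6&yf_4&f_1f_3\\
15&f_2g_7&axf_3&f_4f_5&yg_7&f_5&f_1f_3\\
17&\alpha\eta&x&f_5&\eta&by&f_3
\end{array}
\]
\caption{The general solution of \eqref{eq:L}. Each variable equals $p/q$, and $r=p+q$.}
\label{table}
\end{table}

\begin{proposition}\label{prop:solution}
The fractions $p/q$ in Table~\ref{table}, with $u$ read modulo $18$, form the general solution of this copy of \eqref{eq:L}.
\end{proposition}
\begin{proof}
We first check that $p+q=r$ for each triple, by comparing coefficients of powers of $y$. All triples except those of $y(8)$, $y(10)$, and $y(12)$ have degree at most one in $y$. They follow from the definitions and the equalities
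\[
f_1=\alpha+x=\xi+a,\qquad f_1+ax=\alpha\xi,\qquad f_4=\beta\xi-1.
\]
For the remaining three triples, the nontrivial comparisons are
\begin{align*}
y(8)&:& f_4+\alpha&=f_1+b\xi,& f_4+\alpha\beta&=b+\beta f_1,\\
y(10)&:& \xi+\beta\xi+xf_4&=1+\beta\xi^2,\\
y(12)&:& af_4+\beta f_1&=\alpha\beta\xi+ab,& af_4+f_1&=\xi(\alpha+ab).
\end{align*}
These follow from the same equalities.

We may thus substitute $1+p/q=r/q$ and $1+q/p=r/p$ in \eqref{eq:L}. Each relation becomes an equality of monomials in the symbols of the table, and is verified by cancellation. For example,
\[
y(6)y(8)=\frac{af_4^2f_5}{\alpha^2\beta bf_2^2}=\frac{f_4f_5}{\alpha bf_2}\cdot\frac{af_4}{\alpha\beta f_2}=\frac{1+x(7)}{1+b(7)}.
\]
The four relations that close the cycle are
\begin{align*}
a(16)a(0)&=\frac{f_5}{x}=1+x(17),& x(17)x(1)&=\alpha\eta,\\
y(16)y(0)&=\frac{f_5}{x}\cdot\frac{by}{f_3}=\frac{1+x(17)}{1+b(17)},& b(17)b(1)&=\frac{\eta}{y}.
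\end{align*}
The initial values are arbitrary, so this is the general solution.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Dilogarithm identities}
\begin{proof}[Proof of Theorem~\ref{thm:dilog}]
Suppose that \eqref{eq:dilog} is constant. The two copies of \eqref{eq:L} are independent, so the sum over the $36$ variables $Y=Y_v(u)$ of one copy is constant. Differentiating it, we obtain
\[
\sum d_v\bigl(\log(1+Y)\,d\log Y-\log Y\,d\log(1+Y)\bigr)=0.
\]
This persists under analytic continuation in $(a,b,x,y)\in\CC^4$. Let $\nu$ and $\nu'$ be the orders of vanishing along two irreducible hypersurfaces. Taking the monodromy around the first and then the residue along the second gives
\begin{align}\label{eq:pairing}
\sum d_v\bigl(\nu(Y)\nu'(1+Y)-\nu'(Y)\nu(1+Y)\bigr)=0.
\end{align}
None of $x,\xi,\eta$ divides another symbol in Table~\ref{table}, so their orders can be read from the table.

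Let $\nu,\nu'$ correspond to $x,\eta$. The only nonzero brackets in \eqref{eq:pairing} are $+1$ from $x(17)$ and $-1$ from $y(16)$. Hence $d_2=d_3$.

Now let $\nu,\nu'$ correspond to $x,\xi$. The nonzero brackets are $+1$ from each of $a(10)$, $x(1)$, $y(4)$, $y(10)$, and $-1$ from each of $x(3)$, $x(9)$, $x(11)$. Hence $d_1-2d_2+2d_3=0$, and therefore $d_1=0$.
\end{proof}

\subsection{Chords of a conic}
We use the cross-ratio parametrization of type $A$ Y-systems~\cite{GT,Vol}. Identify the conic with the projective line, choose homogeneous coordinates for its points $z_i$, and write $[i,j]=\det(z_i,z_j)$. If consecutive points are distinct, we put
\[
X_m(n)=\frac{[n+1,n+m+1][n,n+m+2]}{[n,n+1][n+m+1,n+m+2]}.
\]
Then $X_0(n)=0$, and the Pl\"ucker relation gives
\begin{gather}
1+X_m(n)=\frac{[n,n+m+1][n+1,n+m+2]}{[n,n+1][n+m+1,n+m+2]},\notag\\
X_m(n)X_m(n+1)=\bigl(1+X_{m-1}(n+1)\bigr)\bigl(1+X_{m+1}(n)\bigr).\label{eq:X}
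\end{gather}
On the conic $(1:t:t^2)$, the chord through $t$ and $t'$ has line coordinates $(tt':-t-t':1)$. Expanding the determinant of three such vectors, we see that $z_0z_7$, $z_1z_5$, $z_2z_6$ are concurrent if and only if
\begin{align}\label{eq:concurrent}
[0,6][1,7][2,5]=[0,5][1,6][2,7].
\end{align}
This is the classical condition for three pairs of points to be in involution.

\begin{proof}[Proof of Theorem~\ref{thm:conic}]
The first three relations in \eqref{eq:L} express $y(2),x(3),b(3)$ rationally in $a(0),a(2),a(4),a(6)$. The latter four functions therefore generate the field $\QQ(a,b,x,y)$. Likewise, $X_1(0),\dots,X_1(3)$ are birational coordinates on seven points modulo $\mathrm{PGL}_2$. Thus generic points $z_0,\dots,z_6$ determine a complex solution of \eqref{eq:L} with $a(2n)=X_1(n)$ for $0\leq n\leq3$. By Proposition~\ref{prop:solution}, the requirement that no variable be $0$, $-1$, or $\infty$ is a finite set of open conditions, so we may assume it.

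Extend the sequence of points by requiring $X_1(n)=a(2n)$ for all $n\geq0$. Any four consecutive points are then distinct. Comparing \eqref{eq:X} with \eqref{eq:L}, we get successively
\[
X_2(n)=x(2n+1),\qquad X_3(n)=y(2n+2),\qquad 1+X_4(n)=\frac1{1+b(2n+3)}.
\]
In particular $X_m(n)\neq0$ for $1\leq m\leq4$, so $[i,j]\neq0$ for $0<j-i\leq6$. Since $b(2n+3)=-X_4(n)/(1+X_4(n))$, the relation $b(3)b(5)=1+y(4)^{-1}$ reads
\[
\frac{[1,5][0,6]}{[0,5][1,6]}\cdot\frac{[2,6][1,7]}{[1,6][2,7]}=\frac{[1,5][2,6]}{[2,5][1,6]}.
\]
This is \eqref{eq:concurrent}, and the same holds with all indices shifted by $n$. The chords $z_{n+1}z_{n+5}$ and $z_{n+2}z_{n+6}$ meet off the conic, so concurrency determines $z_{n+7}$ uniquely. Hence our sequence is the one in the theorem.

Finally, $X_1(n+9)=X_1(n)$ by Proposition~\ref{prop:solution}. Therefore the automorphism sending $z_0,z_1,z_2$ to $z_9,z_{10},z_{11}$ sends every $z_n$ to $z_{n+9}$.
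\end{proof}

\section{Non-periodic examples}
We end with two examples that limit possible extensions of Theorem~\ref{thm:main}. At a regular complex constant solution, the recurrences below linearize in logarithmic coordinates to $\delta(u+1)+\delta(u-1)=M\delta(u)$. Periodicity forces each eigenvalue of $M$ to be $\zeta+\zeta^{-1}$ for a root of unity $\zeta$, and hence to be real.

\begin{example}[A T-system]
For a T-datum, the T-system is periodic if and only if the Y-system is \cite[Section 5.1]{Miz1}. This fails for $S_2$. In the T-system
\[
T_v(u+1)T_v(u-1)=\prod_wT_w(u)^{G_{vw}}+\prod_wT_w(u)^{H_{vw}},
\]
give both leaves the value $s(u)$ and the middle vertex the value $t(u)$. Then $s(u+1)s(u-1)=1+t(u)$ and $t(u+1)t(u-1)=2s(u)$. The constant solutions are given by $s=t^2/2$ and $t^4=4t+4$, and the eigenvalues of $M$ are the square roots of $t/(1+t)$. The quartic has a non-real root, so the T-system is not periodic.
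\end{example}

\begin{example}[The S-tetromino]
Consider the path whose edges are red, blue, and red. Give the outer vertices the value $s(u)$ and the inner vertices the value $t(u)$ in \eqref{eq:Y}. There are constant solutions with $t=s^2-1$ and $s^3=s^2+1$, and the trace of $M$ is $s^{-2}$. The cubic has a non-real root, whose square is also non-real. Hence this Y-system is not periodic, although its red and blue components are all Dynkin diagrams.
\end{example}

\end{document}
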